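\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\M}{M^{\infty,1}}

\begin{document}

\begin{abstract}
Gr\"ochenig, Romero, and Speckbacher proved that the extreme spectral values of a Weyl operator in a weighted Sj\"ostrand class are Lipschitz continuous when the symbol is dilated and smoothly deformed. We derive their theorem from one identity for Wigner distributions and the mean value theorem. The identity shows that a change of Planck's constant, accompanied by a matching amount of heat flow, cannot enlarge the convex hull of the spectrum. No truncation, tensorization, or backward heat flow is needed, and the Lipschitz constant stays bounded as Planck's constant tends to zero. The same identity also leads to the estimates for the edges of spectral gaps.
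\end{abstract}

\title[Lipschitz continuity of spectral edges]{A Short Proof of the Lipschitz Continuity of Spectral Edges in a Weighted Sj\"ostrand Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $T_\delta$ be bounded self-adjoint operators indexed by a real parameter. If $\delta\mapsto T_\delta$ is Lipschitz continuous in norm, then so are the extreme spectral values
\[
\sigma_-(T_\delta)=\min\sigma(T_\delta),\qquad \sigma_+(T_\delta)=\max\sigma(T_\delta).
\]
When $\delta$ controls a magnetic field or Planck's constant, the family is typically not even norm continuous. Nevertheless, the conclusion often survives.

This note concerns such families in the Weyl calculus, which assigns to a symbol $\sigma$ on $\R^{2d}$ the operator
\[
\sigma^w f(y)=\int_{\R^{2d}}\sigma\Big(\frac{x+y}{2},\omega\Big)e^{2\pi i(y-x)\cdot\omega}f(x)\,dx\,d\omega,\qquad f\in\cS(\R^d).
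\]
Writing $D_aF(z)=F(az)$, we consider
\begin{equation}\label{eq:family}
T_\delta=\big(D_{\sqrt{1+\delta}}\,G_\delta\big)^w ,
\end{equation}
where the symbols $G_\delta$ are real-valued and differentiable in $\delta$. The number $1+\delta$ plays the role of Planck's constant.

For periodic symbols, the Lipschitz continuity of the spectral edges is due to Bellissard \cite{bel94}, following continuity and H\"older estimates in \cite{ell82,avmosi90}. Magnetic analogues were obtained in \cite{co10,copu15}. Gr\"ochenig, Romero, and Speckbacher \cite{GRS} removed the periodicity and asked for roughly two bounded derivatives only. They applied their theorem to Gabor frame bounds, and later deduced from it H\"older estimates for rougher symbols \cite{GRS2}. Cornean and Purice \cite{copu23,copu24} found another approach, which treats a fixed symbol in the H\"ormander class $S^0_{0,0}$ and also allows nonlinear deformations. Our purpose is to give a short proof of the full theorem of \cite{GRS}.

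\subsection{Results}
Let $\varphi(u)=2^{d/2}e^{-\pi|u|^2}$ be the normalized Gaussian on $\R^{2d}$, and let
\[
V_\varphi F(z,\zeta)=\int_{\R^{2d}}F(u)\varphi(u-z)e^{-2\pi i\zeta\cdot u}\,du
\]
be the short-time Fourier transform of $F\in\cS'(\R^{2d})$. For $s\geq0$, the \emph{weighted Sj\"ostrand class} $\M_{0,s}=\M_{0,s}(\R^{2d})$ is defined by the norm
\[
\|F\|_{\M_{0,s}}=\int_{\R^{2d}}\sup_{z\in\R^{2d}}|V_\varphi F(z,\zeta)|\,(1+|\zeta|)^s\,d\zeta ,
\]
and $\M$ stands for $\M_{0,0}$. We prove the following form of \cite[Theorem~1.1]{GRS}.

\begin{theorem}\label{thm:main}
Fix $0<\delta_0<1$ and real-valued symbols $G_\delta\in\M_{0,2}$, $|\delta|<\delta_0$. Assume that the partial derivative $\partial_\delta G_\delta$ exists pointwise and belongs to $\M$, and put
\[
K=\sup_{|t|<\delta_0}\big(\|\Delta G_t\|_{\M}+\|\partial_tG_t\|_{\M}\big).
\]
Then the operators \eqref{eq:family} satisfy
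\[
|\sigma_\pm(T_{\delta_1})-\sigma_\pm(T_{\delta_2})|\leq C_d\cdot|\delta_1-\delta_2|\cdot K,
\qquad \delta_1,\delta_2\in(-\delta_0,\delta_0),
\]
with a constant $C_d$ depending on the dimension alone.
\end{theorem}

Here $\Delta$ is the Laplacian on $\R^{2d}$, which is bounded from $\M_{0,2}$ to $\M$. Theorem~\ref{thm:main} therefore contains the estimate of \cite{GRS}, whose right-hand side is
\[
C_d\cdot|\delta_1-\delta_2|\cdot(1-\delta_0)^{-(d+1)}\cdot\sup_{|t|<\delta_0}\big(\|G_t\|_{\M_{0,2}}+\|\partial_tG_t\|_{\M}\big).
\]
It also shows that the factor $(1-\delta_0)^{-(d+1)}$ can be dropped.

With one more lemma, the method covers the spectral gaps, by which we mean the bounded components of $\R\setminus\sigma(T_\delta)$.

\begin{theorem}\label{thm:gap}
In the setting of Theorem~\ref{thm:main}, let $(a,b)$ be a gap of $\sigma(T_0)$ of length $L=b-a$, and put $N=\sup_{|t|<\delta_0}\|G_t\|_{\M_{0,1}}$. There is a constant $C_d$, depending on the dimension alone, with the following property. If $|\delta|<\delta_0$ and
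\[
r:=C_d\cdot|\delta|\cdot\big(K+N^2/L\big)<L/2,
\]
then $\sigma(T_\delta)$ has a gap $(a_\delta,b_\delta)$ with $|a_\delta-a|\leq r$ and $|b_\delta-b|\leq r$.
\end{theorem}

This recovers \cite[Theorem~1.2]{GRS}, as we check at the end of Section~\ref{sec:gaps}. The applications to Gabor frames follow from the two theorems by the symbol computations in \cite[Section~4]{GRS}, which we do not repeat.

\subsection{Methods}
Let $\Op_h(F)$ be the operator with Weyl symbol $F(hx,\omega)$. It is unitarily equivalent to $(D_{\sqrt h}F)^w$. To compare two values $h,k$ of Planck's constant, we cut a test function $f$ into Gaussian pieces of width $|h-k|^{-1/2}$ and move the piece centered at $y$ to the point $(k/h)y$. The resulting functions $f_y$ have total mass $\|f\|_2^2$ and satisfy the exact identity
\[
\int_{\R^d}\langle\Op_h(F)f_y,f_y\rangle\,dy=\langle\Op_k(F*\Phi_{|h-k|})f,f\rangle ,
\]
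where $\Phi_\tau$ is a heat kernel on $\R^{2d}$. Hence $\sigma_+(\Op_k(F*\Phi_{|h-k|}))\leq\sigma_+(\Op_h(F))$. Removing the convolution costs $O(|h-k|)$ in operator norm. Since the identity holds both for $h<k$ and for $h>k$, this one-sided estimate is all that is needed.

The proof in \cite{GRS} follows \cite{bel94}. It truncates the symbol in frequency, passes to $L^2(\R^{2d})$ by a metaplectic operator, expands one tensor factor in coherent states, and estimates a backward heat flow.

The argument closest to ours is that of Cornean and Purice \cite[Lemma~1.1 and Section~4]{copu23}. The passage to $F(hx,\omega)$, the Gaussian localization at this scale, and the translation of the pieces all appear there. They cut off the distribution kernel, freeze the deformation by a Taylor expansion, and then compensate for the localization by a growing Gaussian factor. Each of these three steps has its own error estimate.

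Both earlier proofs thus divide by a Gaussian, and this is what forces a cutoff. Our observation is that no division is necessary. For a dilation, the total effect of localizing and translating can be computed exactly, and it is a \emph{forward} heat flow. The computation involves only absolutely convergent integrals and uses no smoothness of the symbol.

The positivity expressed by the identity is known in other settings. It follows from Narcowich's work that a Wigner distribution convolved with a suitable Gaussian is the Wigner distribution of a mixed state for another value of Planck's constant \cite{nar88,dipr}. In quantum optics the corresponding maps are the attenuator and the amplifier \cite{howe01}. For rotation algebras, Gerhold and Shalit \cite[Section~3]{gesha22} used a Gaussian compression of Weyl unitaries, in both directions, to show that the norm of the almost Mathieu operator is Lipschitz continuous. None of these results is used below.

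\medskip

Section~\ref{sec:tools} lists the standard facts that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gaps}.

\section{Background and Tools}\label{sec:tools}

\subsection{Notation}
Shifts are written $S_yf=f(\cdot-y)$, and $\|A\|$ is the operator norm on $L^2(\R^d)$. Constants implied by $\lesssim$ depend only on $d$. We normalize the heat kernel as
\[
\Phi_\tau(z)=(2/\tau)^d e^{-2\pi|z|^2/\tau},\qquad z\in\R^{2d},\ \tau>0.
\]
It is an even probability density, and $\partial_\tau\Phi_\tau=\frac{1}{8\pi}\Delta\Phi_\tau$.

\subsection{Time-frequency representations}
The \emph{Wigner distribution} of $f\in\cS(\R^d)$ is the real-valued Schwartz function
\[
\W(f)(x,\omega)=\int_{\R^d}f\Big(x+\frac t2\Big)\overline{f\Big(x-\frac t2\Big)}e^{-2\pi i\omega\cdot t}\,dt .
\]
Changes of variables and the convolution theorem give
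\begin{align}
\W(S_yf)(x,\omega)&=\W(f)(x-y,\omega),\label{eq:shift}\\
\W(a^{d/2}D_af)(x,\omega)&=\W(f)(ax,\omega/a),\qquad a>0,\label{eq:dil}\\
\W(fg)(x,\omega)&=\int_{\R^d}\W(f)(x,\omega-\eta)\,\W(g)(x,\eta)\,d\eta .\label{eq:prod}
\end{align}

\subsection{Modulation spaces}
The elements of $\M$ are bounded continuous functions, and we always regard them as such. We have
\begin{equation}\label{eq:basic}
\|F\|_\infty\lesssim\|F\|_{\M},\qquad \|F*\Phi_\tau\|_{\M}\leq\|F\|_{\M},
\end{equation}
by Fourier inversion and by the shift invariance of the norm, respectively. Moreover,
\begin{equation}\label{eq:deriv}
\|\partial^\alpha F\|_{\M}\lesssim\|F\|_{\M_{0,|\alpha|}},\qquad|\alpha|\leq2,
\end{equation}
because $V_\varphi(\partial_jF)=2\pi i\zeta_jV_\varphi F-V_{\partial_j\varphi}F$ and all nonzero Schwartz windows define equivalent norms \cite[Chapter~11]{groe1}.

\subsection{Pseudodifferential operators}
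For bounded $F$ and $h>0$, let $\Op_h(F)$ be the operator with Weyl symbol $F(hx,\omega)$. Since $\langle\sigma^wf,f\rangle=\int\sigma\,\W(f)$, this means that
\begin{equation}\label{eq:form}
\langle\Op_h(F)f,f\rangle=\int_{\R^{2d}}F(hx,\omega)\,\W(f)(x,\omega)\,dx\,d\omega,\qquad f\in\cS(\R^d).
\end{equation}
By \eqref{eq:dil} with $a=h^{-1/2}$, the operators $\Op_h(F)$ and $(D_{\sqrt h}F)^w$ are unitarily equivalent. In particular,
\begin{equation}\label{eq:iso}
\sigma(T_\delta)=\sigma\big(\Op_{1+\delta}(G_\delta)\big).
\end{equation}

We quote the two classical results that make $T_\delta$ a bounded operator in the first place. The first is Sj\"ostrand's estimate $\|F^w\|\lesssim\|F\|_{\M}$; see \cite{Sjo94} or \cite[Theorem~14.5.2]{groe1}. The second is the dilation estimate $\|D_aF\|_{\M}\lesssim\max\{1,a^{2d}\}\|F\|_{\M}$ for $a>0$; see \cite[Theorem~1.1]{suto07}. Together they give
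\begin{equation}\label{eq:bdd}
\|\Op_h(F)\|\lesssim\|F\|_{\M},\qquad 0<h\leq2 .
\end{equation}
If $F\in\M$ is real-valued, then $\Op_h(F)$ is self-adjoint, and $\sigma_+(\Op_h(F))$ is the supremum of \eqref{eq:form} over all $f\in\cS(\R^d)$ with $\|f\|_2=1$.

\section{Proof of the Main Result}\label{sec:proof}

The first lemma changes Planck's constant. The second changes the symbol while Planck's constant is held fixed.

\subsection{Gaussian localization}

\begin{lemma}\label{lem:key}
Let $h,k>0$ be distinct, $\tau=|h-k|$, and $g(t)=(2\tau)^{d/4}e^{-\pi\tau|t|^2}$. For $f\in\cS(\R^d)$ and $y\in\R^d$ set
\[
f_y=S_{(k/h-1)y}\,(f\cdot S_yg).
\]
Then $\int_{\R^d}\|f_y\|_2^2\,dy=\|f\|_2^2$, and for every bounded continuous function $F$ on $\R^{2d}$,
\begin{equation}\label{eq:key}
\int_{\R^d}\langle\Op_h(F)f_y,f_y\rangle\,dy=\langle\Op_k(F*\Phi_\tau)f,f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
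The first claim holds because $\|g\|_2=1$. By \eqref{eq:form}, \eqref{eq:shift}, and \eqref{eq:prod},
\begin{align*}
\langle\Op_h(F)&f_y,f_y\rangle
=\int_{\R^{2d}}F\big(hx+(k-h)y,\omega\big)\,\W(f\cdot S_yg)(x,\omega)\,dx\,d\omega\\
&=\int_{\R^{3d}}F\big(hx+(k-h)y,\omega+\eta\big)\,\W(g)(x-y,\eta)\,\W(f)(x,\omega)\,d\eta\,dx\,d\omega .
\end{align*}
We integrate over $y$. Fubini's theorem applies, since $F$ is bounded and $\W(f),\W(g)$ are integrable. For fixed $x$, substitute $u=(k-h)(y-x)$, so that $hx+(k-h)y=kx+u$. The Gaussian $g$ has Wigner distribution
\[
\W(g)(s,\eta)=2^de^{-2\pi(\tau|s|^2+|\eta|^2/\tau)},
\]
and hence $\W(g)(x-y,\eta)\,dy=\Phi_\tau(u,\eta)\,du$ for either sign of $k-h$. The left-hand side of \eqref{eq:key} therefore equals
\[
\int_{\R^{2d}}\Big(\int_{\R^{2d}}F(kx+u,\omega+\eta)\,\Phi_\tau(u,\eta)\,du\,d\eta\Big)\W(f)(x,\omega)\,dx\,d\omega .
\]
As $\Phi_\tau$ is even, the inner integral is $(F*\Phi_\tau)(kx,\omega)$.
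\end{proof}

\subsection{Differentiation of the symbol}

\begin{lemma}\label{lem:mvt}
Let $F_t\in\M$, $t_0\leq t\leq t_1$, be real-valued. Suppose that, for every $z$, the function $t\mapsto F_t(z)$ is continuous on $[t_0,t_1]$ and differentiable on $(t_0,t_1)$, and that $\|\partial_tF_t\|_{\M}\leq K$ for $t_0<t<t_1$. Then
\[
\|\Op_k(F_{t_1})-\Op_k(F_{t_0})\|\lesssim K\,(t_1-t_0),\qquad 0<k\leq2 .
\]
\end{lemma}

\begin{proof}
Let $f\in\cS(\R^d)$ with $\|f\|_2=1$, and put $\psi(t)=\langle\Op_k(F_t)f,f\rangle$. By \eqref{eq:basic}, $|\partial_tF_t(z)|\lesssim K$. Dominated convergence in \eqref{eq:form} thus shows that $\psi$ is continuous on $[t_0,t_1]$, with $\psi'(t)=\langle\Op_k(\partial_tF_t)f,f\rangle$ in the interior. By \eqref{eq:bdd} and the mean value theorem, $|\psi(t_1)-\psi(t_0)|\lesssim K(t_1-t_0)$. The operators are self-adjoint, so the supremum over $f$ gives the claim.
\end{proof}

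\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $K<\infty$ and $\delta_1\neq\delta_2$. Put $h=1+\delta_1$, $k=1+\delta_2$, $\tau=|\delta_1-\delta_2|$, and
\begin{equation}\label{eq:AB}
A=\Op_h(G_{\delta_1}),\qquad B=\Op_k(G_{\delta_1}*\Phi_\tau).
\end{equation}
By Lemma~\ref{lem:key}, every $f\in\cS(\R^d)$ satisfies
\[
\langle Bf,f\rangle=\int_{\R^d}\langle Af_y,f_y\rangle\,dy\leq\sigma_+(A)\int_{\R^d}\|f_y\|_2^2\,dy=\sigma_+(A)\,\|f\|_2^2 .
\]
Thus $\sigma_+(B)\leq\sigma_+(A)=\sigma_+(T_{\delta_1})$.

Next we apply Lemma~\ref{lem:mvt} to two paths of symbols. The first is $G_t$, with $t$ between $\delta_1$ and $\delta_2$. The second is $F_t=G_{\delta_1}*\Phi_t$ for $0<t\leq\tau$, with $F_0=G_{\delta_1}$. It is pointwise continuous at $t=0$ because $G_{\delta_1}$ is bounded and continuous. Its derivative $\partial_tF_t=\frac1{8\pi}(\Delta G_{\delta_1})*\Phi_t$ has $\M$-norm at most $K$ by \eqref{eq:basic}. Adding the two estimates, we obtain
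\begin{equation}\label{eq:close}
\|\Op_k(G_{\delta_2})-B\|\leq C_d\,\tau K .
\end{equation}
In view of \eqref{eq:iso},
\[
\sigma_+(T_{\delta_2})\leq\sigma_+(B)+C_d\,\tau K\leq\sigma_+(T_{\delta_1})+C_d\,\tau K .
\]
No ordering of $\delta_1$ and $\delta_2$ was assumed, so we may exchange them. This proves the estimate for $\sigma_+$. Replacing $G_\delta$ by $-G_\delta$ gives the estimate for $\sigma_-$. \qed

\section{Spectral Gaps}\label{sec:gaps}

Following Beckus and Bellissard \cite{bebe16}, we detect gaps with quadratic polynomials. For this we need a counterpart of \eqref{eq:key} for the squares of the operators. We keep the notation of Lemma~\ref{lem:key} and of \eqref{eq:AB}, and assume that $K$ and $N$ are finite.

\begin{lemma}\label{lem:square}
For every $f\in\cS(\R^d)$,
\[
\int_{\R^d}\|Af_y\|_2^2\,dy-\|Bf\|_2^2\lesssim\tau N^2\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $F=G_{\delta_1}$ and $A_y=S_{-(k/h-1)y}\,A\,S_{(k/h-1)y}$. The Weyl symbol of $A_y$ is $F(hx+(k-h)y,\omega)$. Put
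\[
v(x,y)=\big(A_y(f\cdot S_yg)\big)(x).
\]
Then $\|v\|_{L^2(\R^{2d})}^2=\int\|Af_y\|_2^2\,dy$, and polarizing \eqref{eq:key} gives
\[
Bf(x)=\int_{\R^d}v(x,y)\,g(x-y)\,dy .
\]

Let $X_j$ denote multiplication by $x_j$, and recall that $[X_j,\sigma^w]=\frac{i}{2\pi}(\partial_{\omega_j}\sigma)^w$. The weak derivative $\partial_{y_j}A_y$ has the symbol $(k-h)(\partial_{x_j}F)(hx+(k-h)y,\omega)$. Hence \eqref{eq:deriv} and \eqref{eq:bdd} give, uniformly in $y$,
\begin{equation}\label{eq:comm}
\|[X_j,A_y]\|\lesssim N,\qquad\|\partial_{y_j}A_y\|\lesssim\tau N .
\end{equation}
Since $f(x)g(x-y)$ is a Schwartz function, it follows that $x_jv$, $y_jv$, and $\partial_{y_j}v$ belong to $L^2(\R^{2d})$. The operators $Z_j=\partial_{y_j}+2\pi\tau(y_j-x_j)$ annihilate $f(x)g(x-y)$, so
\[
(Z_jv)(\cdot,y)=\big(\partial_{y_j}A_y-2\pi\tau[X_j,A_y]\big)(f\cdot S_yg).
\]
By \eqref{eq:comm}, $\|Z_jv\|_{L^2(\R^{2d})}\lesssim\tau N\|f\|_2$.

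For fixed $x$, the operator $(4\pi\tau)^{-1}\sum_{j=1}^dZ_j^*Z_j$ is a harmonic oscillator in $y$. Its spectrum is $\{0,1,2,\dots\}$, and its kernel is spanned by the unit vector $g(x-\cdot)$. Therefore, for almost every $x$,
\[
\|v(x,\cdot)\|_2^2-|Bf(x)|^2\leq\frac1{4\pi\tau}\sum_{j=1}^d\|(Z_jv)(x,\cdot)\|_2^2 .
\]
Integration over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\textbf{Step 1.} Let $(a',b')$ be a bounded interval of length at least $L$ that does not meet $\sigma(T_{\delta_1})$, and let $p(\lambda)=(\lambda-a')(\lambda-b')$. Then $p(A)\geq0$. By Lemmas~\ref{lem:key} and~\ref{lem:square}, there is $C=C(d)$ such that
\[
0\leq\int_{\R^d}\langle p(A)f_y,f_y\rangle\,dy\leq\langle p(B)f,f\rangle+C\tau N^2\|f\|_2^2,\qquad f\in\cS(\R^d).
\]
So every $\lambda\in\sigma(B)\cap(a',b')$ satisfies $(\lambda-a')(b'-\lambda)\leq C\tau N^2$, and thus lies within $2C\tau N^2/L$ of $a'$ or $b'$. By \eqref{eq:close}, each point of $\sigma(T_{\delta_2})$ is at distance $\lesssim\tau K$ from $\sigma(B)$. Consequently, with $r=C_d\,\tau(K+N^2/L)$ and $C_d$ large enough,
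\begin{equation}\label{eq:free}
(a'+r,b'-r)\cap\sigma(T_{\delta_2})=\emptyset .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Let $\delta\neq0$ and $r<L/2$. By \eqref{eq:free} with $(\delta_1,\delta_2)=(0,\delta)$, the nonempty interval $(a+r,b-r)$ does not meet $\sigma(T_\delta)$.

Suppose that $[a-r,a+r]$ does not meet $\sigma(T_\delta)$ either. As the spectrum is closed, the same is then true of $(a',b-r)$ for some $a'<a-r$, and this interval is longer than $L$. By \eqref{eq:free} with $(\delta_1,\delta_2)=(\delta,0)$, the interval $(a'+r,b-2r)$ does not meet $\sigma(T_0)$. This is impossible, because it contains $a$.

Hence $\sigma(T_\delta)$ meets $[a-r,a+r]$, and likewise $[b-r,b+r]$. The component of $\R\setminus\sigma(T_\delta)$ containing $(a+r,b-r)$ is the required gap.
\end{proof}

Finally, we bring the estimate into the form of \cite[Theorem~1.2]{GRS}. Choose $0<\varepsilon\leq\delta_0$ such that $r\leq L/4$ whenever $|\delta|<\varepsilon$. For $|t|<\varepsilon$ we then have
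\[
L/2\leq b_t-a_t\leq2\|T_t\|\lesssim\|G_t\|_{\M}.
\]
Apply Theorem~\ref{thm:gap} with $\varepsilon$ in place of $\delta_0$, and insert $1\lesssim\|G_t\|_{\M}/L$ into the supremum defining $K$. Together with \eqref{eq:deriv}, this gives, for $|\delta|<\varepsilon$,
\[
|a_\delta-a|+|b_\delta-b|\lesssim\frac{|\delta|}{L}\,\sup_{|t|<\delta_0}\Big(\|G_t\|_{\M}\|\partial_tG_t\|_{\M}+\|G_t\|_{\M_{0,2}}^2\Big).
\]

\begin{thebibliography}{99}

\bibitem{avmosi90}
J.~Avron, P.~H.~M. van Mouche, and B.~Simon.
\newblock On the measure of the spectrum for the almost Mathieu operator.
\newblock {\em Commun. Math. Phys.}, 132:103--118, 1990.

\bibitem{bebe16}
S.~Beckus and J.~Bellissard.
\newblock Continuity of the spectrum of a field of self-adjoint operators.
\newblock {\em Ann. Henri Poincar\'e}, 17:3425--3442, 2016.

\bibitem{bel94}
J.~Bellissard.
\newblock Lipshitz continuity of gap boundaries for Hofstadter-like spectra.
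\newblock {\em Commun. Math. Phys.}, 160:599--613, 1994.

\bibitem{co10}
H.~D. Cornean.
\newblock On the Lipschitz continuity of spectral bands of Harper-like and magnetic Schr\"odinger operators.
\newblock {\em Ann. Henri Poincar\'e}, 11:973--990, 2010.

\bibitem{copu15}
H.~D. Cornean and R.~Purice.
\newblock Spectral edge regularity of magnetic Hamiltonians.
\newblock {\em J. London Math. Soc.}, 92(1):89--104, 2015.

\bibitem{copu23}
H.~D. Cornean and R.~Purice.
\newblock Sharp spectral stability for a class of singularly perturbed pseudo-differential operators.
\newblock {\em J. Spectr. Theory}, 13:1129--1144, 2023. arXiv:2303.00112.

\bibitem{copu24}
H.~D. Cornean and R.~Purice.
\newblock Spectral regularity with respect to dilations for a class of pseudodifferential operators.
\newblock arXiv:2411.14824, 2024.

\bibitem{dipr}
N.~C. Dias and J.~N. Prata.
\newblock The Narcowich-Wigner spectrum of a pure state.
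\newblock arXiv:0812.0043, 2008.

\bibitem{ell82}
G.~Elliott.
\newblock Gaps in the spectrum of an almost periodic Schr\"odinger operator.
\newblock {\em C. R. Math. Rep. Acad. Sci. Canada}, 4(5):255--260, 1982.

\bibitem{gesha22}
M.~Gerhold and O.~M. Shalit.
\newblock Dilations of $q$-commuting unitaries.
\newblock {\em Int. Math. Res. Not.}, 2022(1):63--88, 2022. arXiv:1902.10362.

\bibitem{groe1}
K.~Gr\"ochenig.
\newblock {\em Foundations of Time-Frequency Analysis}.
\newblock Birkh\"auser, Boston, 2001.

\bibitem{GRS}
K.~Gr\"ochenig, J.~L. Romero, and M.~Speckbacher.
\newblock Lipschitz continuity of spectra of pseudodifferential operators in a weighted Sj\"ostrand class and Gabor frame bounds.
\newblock {\em J. Spectr. Theory}, 13(3):805--839, 2023. arXiv:2207.08669.

\bibitem{GRS2}
K.~Gr\"ochenig, J.~L. Romero, and M.~Speckbacher.
\newblock H\"older-continuity of extreme spectral values of pseudodifferential operators, Gabor frame bounds, and saturation.
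\newblock arXiv:2407.18065, 2024.

\bibitem{howe01}
A.~S. Holevo and R.~F. Werner.
\newblock Evaluating capacities of bosonic Gaussian channels.
\newblock {\em Phys. Rev. A}, 63:032312, 2001.

\bibitem{nar88}
F.~J. Narcowich.
\newblock Conditions for the convolution of two Wigner distributions to be itself a Wigner distribution.
\newblock {\em J. Math. Phys.}, 29:2036--2041, 1988.

\bibitem{Sjo94}
J.~Sj\"ostrand.
\newblock An algebra of pseudodifferential operators.
\newblock {\em Math. Res. Lett.}, 1(2):185--192, 1994.

\bibitem{suto07}
M.~Sugimoto and N.~Tomita.
\newblock The dilation property of modulation spaces and their inclusion relation with Besov spaces.
\newblock {\em J. Funct. Anal.}, 248(1):79--106, 2007.

\end{thebibliography}
\end{document}
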